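\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\MP{\mathscr P}
\newcommand\FF{\mathcal F}
\newcommand\bp{\mathbf p}
\newcommand\bZ{\mathbf Z}
\newcommand\dd{\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\uq{\underline q}
\newcommand\oq{\bar q}
\DeclareMathOperator\re{Re}

\title{\scshape A short proof of martingale convergence\\
in compensated fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dadoun~\cite{Dad} showed that the additive martingales of a compensated
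fragmentation converge locally uniformly to a nondegenerate limit below a
critical exponent, and tend to zero from that exponent on. We give a short
proof that starts from the construction of the process and needs no limit
theorem for branching random walks, no stochastic calculus and no change of
measure. One of the two hypotheses of the original statement is dropped along
the way.

\medskip\noindent
\textit{Keywords:} growth-fragmentation, additive martingale, uniform
convergence.
\end{abstract}

\section{Introduction}

A fragmentation process follows the pieces of an object that keeps breaking at
random. When a piece breaks, the fractions of its size inherited by the new
pieces form an element of
\[
  \MP:=\Bigl\{\bp=(p_1,p_2,\ldots)\colon
  p_1\ge p_2\ge\cdots\ge0,\ \sum_i p_i\le1\Bigr\}.
\]
In the homogeneous model, a break of type~$\bp$ occurs at a rate
$\nu(\dd\bp)$ that is the same for all pieces. Bertoin~\cite{Ber16} observed
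that if the pieces may also grow, then growth can offset a large number of
small breaks, and that it is enough to require
\begin{equation}\label{eq:nu}
  \int_\MP(1-p_1)^2\,\nu(\dd\bp)<\infty .
\end{equation}
The resulting process $\bZ(t)=(Z_1(t),Z_2(t),\ldots)$ of ranked sizes is called
a \emph{compensated fragmentation}.

Much of its long-time behavior is read from the \emph{additive martingales},
that is, the sums $\sum_iZ_i^q(t)$ divided by their means. For branching random
walks, Biggins determined when such martingales have a nonzero
limit~\cite{Big77} (see Lyons~\cite{Lyo} for a proof by change of measure), and
gave conditions for convergence uniformly in~$q$~\cite{Big92}. Bertoin and
Rouault~\cite{BR} carried these results over to fragmentations without growth.
The extension to compensated fragmentations is due to Dadoun
\cite[Theorem~2.3]{Dad}, who presents it as his main result. It is the subject
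of this note; the independent part of~\cite{Dad} on size-dependent rates is not
considered.

Dadoun's proof applies the theorems of~\cite{Big77,Big92} to the process seen at
integer times. The moment hypothesis of~\cite{Big92} is checked by separating
motion from branching and using the Burkholder--Davis--Gundy inequality, at the
cost of an extra condition on~$\nu$. A study of the martingale as a
function-valued process then restores continuous time, and a Galton--Watson
argument gives positivity. Later, Bertoin and Mallein~\cite{BM} and Iksanov and
Mallein~\cite{IM} obtained $\mathrm L^1$ and $\mathrm L^p$ criteria for general
branching L\'evy processes by means of a spinal decomposition. These criteria
concern one exponent at a time, so that~\cite{Big92} is still needed for
uniformity.

The proof below has three short parts, and we indicate the origin of each.

For convergence, the moment hypothesis comes from Minkowski's inequality at the
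first break. The same recursion is used by Ren, Song and Zhang
\cite[Theorem~3.1]{RSZ} when the branching rate is finite. The point here is
that the bound it gives is already compensated, and so passes unchanged to
every~$\nu$ satisfying~\eqref{eq:nu}. Its finiteness follows from a use of
Jensen's inequality found in~\cite{BR,Dad}. We then borrow from
Biggins~\cite{Big92} the idea of taking the exponent complex and combining the
inequality of von Bahr and Esseen~\cite{vBE} with Cauchy's formula. By applying
Doob's inequality before Cauchy's formula, we reach continuous time with scalar
martingales only.

Positivity is obtained for all exponents at once by following the largest
fragment and applying L\'evy's zero--one law. Simultaneous positivity through a
zero--one law is known for multiplicative cascades; see Barral~\cite{Bar}.

Degeneracy, including at the critical exponent, follows from a single
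inequality, Lemma~\ref{lem:min}. It is inspired by the use of strict
subadditivity in Kahane and Peyri\`ere~\cite{KP}, and by the functional
equations of Biggins~\cite{Big77} and Durrett and Liggett~\cite{DL}. We
integrate such an equation instead of iterating it, and no random walk is
needed.

Section~\ref{sec:pre} lists the facts about the model that we use. The theorem
is stated in Section~\ref{sec:unif}, and the three parts of its proof occupy
Sections~\ref{sec:unif}, \ref{sec:pos} and~\ref{sec:deg}.

\section{Compensated fragmentations}

\subsection{Prerequisites}\label{sec:pre}

Sums over sizes always omit the zero terms, and $\|\cdot\|_\gamma$ is the norm
of $\mathrm L^\gamma(\PP)$. Fix $\sigma^2\ge0$, $c\in\RR$ and a nonzero
measure~$\nu$ on $\MP\setminus\{(1,0,\ldots)\}$ satisfying~\eqref{eq:nu}. Write
$\MP_1:=\{\bp\in\MP\colon p_1>0=p_2\}$ and
\begin{equation}\label{eq:kappa}
  \kappa(q):=\frac12\sigma^2q^2+cq
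  +\int_\MP\Bigl(\sum_ip_i^q-1+q(1-p_1)\Bigr)\nu(\dd\bp),\qquad q\ge0 .
\end{equation}
Since $p_1^q-1+q(1-p_1)=O((1-p_1)^2)$, this convex function is finite exactly
when $\int\sum_{i\ge2}p_i^q\,\nu(\dd\bp)<\infty$. That is the case for all~$q$
larger than
\[
  \uq:=\inf\{q\ge0\colon\kappa(q)<\infty\}\le2 .
\]

Let $\bZ$ be the compensated fragmentation with characteristics
$(\sigma^2,c,\nu)$ started from $(1,0,\ldots)$, and let $(\FF_t)$ be its
filtration. We take the following three facts from Bertoin~\cite{Ber16}; they
are also recalled in~\cite[Section~2]{Dad}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Construction.} If
$\lambda:=\nu(\MP\setminus\MP_1)<\infty$, then $\bZ(t)$ lists the sizes of the
particles alive at time~$t$ in the following system. A particle born with
size~$x$ has size $xe^{\eta(s)}$ at age~$s$, where $\eta$ is a L\'evy process
with $\EE[e^{q\eta(s)}]=e^{s\psi(q)}$ for $q\ge0$, and
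\[
  \psi(q):=\frac12\sigma^2q^2+cq+q\int_{\MP\setminus\MP_1}(1-p_1)\,\nu(\dd\bp)
  +\int_{\MP_1}\bigl(p_1^q-1+q(1-p_1)\bigr)\nu(\dd\bp).
\]
It dies at rate~$\lambda$. If its size is then~$y$, it leaves children of sizes
$yp_1,yp_2,\ldots$, where $\bp$ has law $\nu(\,\cdot\mid\MP\setminus\MP_1)$.
All motions, lifetimes and partitions are independent.

For general~$\nu$, let $\nu^{(b)}$ be its image under the map that erases
every~$p_i$ with $i\ge2$ and $p_i\le e^{-b}$. Then
$\nu^{(b)}(\MP\setminus\MP_1)<\infty$, and the systems with characteristics
$(\sigma^2,c,\nu^{(b)})$ can be coupled so that their families of particles at
time~$t$ increase to $\bZ(t)$ as $b\to\infty$.

\item\label{F2} \emph{Mean.} For $t>0$ and $q\ge0$, we have
$\EE[\sum_iZ_i^q(t)]=e^{t\kappa(q)}\in(0,\infty]$.

\item\label{F3} \emph{Branching.} The process $\bZ$ has a version with
c\`adl\`ag paths in~$\ell^2$, which we use. Given~$\FF_s$, the process
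$\bZ(s+\cdot)$ is distributed as the ranked family
$(Z_i(s)Z^{[i]}_j(\cdot))_{i,j\ge1}$, where the $\bZ^{[i]}$ are independent
copies of~$\bZ$, independent of~$\FF_s$.
\end{enumerate}
We enlarge the probability space when convenient, so that \ref{F3} holds as an
identity.

Formula~\eqref{eq:kappa} defines a holomorphic function on
$H:=\{z\in\mathbb C\colon\re z>\uq\}$, and \ref{F2} extends to~$H$ by analytic
continuation. For $z\in H$, and for any real $z>0$ with $\kappa(z)<\infty$, set
\[
  M(t;z):=e^{-t\kappa(z)}\sum_iZ_i^z(t),\qquad t\ge0 .
\]
By~\ref{F3}, with $M^{[i]}$ built from $\bZ^{[i]}$,
\begin{equation}\label{eq:branch}
  M(s+t;z)=\sum_ie^{-s\kappa(z)}Z_i^z(s)\,M^{[i]}(t;z),
\end{equation}
so $M(\cdot\,;z)$ is a martingale with mean~$1$.

\begin{lemma}\label{lem:reg}
Almost surely, $M(t;\cdot)$ is holomorphic on~$H$ for every $t\ge0$, and
$M(\cdot\,;z)$ is right-continuous for every $z\in H$.
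\end{lemma}

\begin{proof}
Let $r>0$ with $\kappa(r)<\infty$. Each $Z_i$ is right-continuous, so Fatou's
lemma gives
\begin{equation}\label{eq:rational}
  \sup_{t\ge n}M(t;r)=\sup_{t\ge n,\ t\in\QQ}M(t;r),\qquad n=0,1,\ldots,
\end{equation}
which is almost surely finite by the maximal inequality. As the sizes are
ranked, $Z_i^r(t)\le i^{-1}e^{t\kappa(r)}\sup_sM(s;r)$. Hence
$\sum_iZ_i^z(t)$ converges uniformly for $(t,z)$ in compact subsets of
$[0,\infty)\times\{\re z>r\}$. Now let $r\downarrow\uq$ along a sequence.
\end{proof}

The critical exponent is
\[
  \oq:=\sup\{q>\uq\colon q\kappa'(q)-\kappa(q)<0\},
\]
with $\oq:=\uq$ if this set is empty. The function $q\kappa'(q)-\kappa(q)$ is
nondecreasing by convexity, and it has the sign of the derivative of
$\kappa(q)/q$. Therefore
\begin{equation}\label{eq:mono}
  \kappa(q)/q\ \text{ is strictly decreasing on }(\uq,\oq)
  \text{ and nondecreasing on }(\oq,\infty).
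\end{equation}

\subsection{Uniform convergence of the additive martingales}\label{sec:unif}

\begin{theorem}\label{thm:main}
Suppose that $\kappa(0)\in(0,\infty]$.
\begin{enumerate}[label=\upshape(\roman*)]
\item There is a random continuous function
$M(\infty;\cdot)\colon(\uq,\oq)\to[0,\infty)$ such that, for every compact
$K\subset(\uq,\oq)$,
\[
  \lim_{t\to\infty}\,\sup_{q\in K}|M(t;q)-M(\infty;q)|=0
  \qquad\text{almost surely and in mean.}
\]
Almost surely on the non-extinction event $\{\forall t\ge0,\ Z_1(t)>0\}$, we
have $M(\infty;q)>0$ for all $q\in(\uq,\oq)$.
\item Almost surely, $\lim_{t\to\infty}M(t;q)=0$ for all $q\in[\oq,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~2.3 of~\cite{Dad} assumes in addition that the restriction of~$\nu$ to
$\MP\setminus\MP_1$ gives finite mass to $\{\sum_ip_i^q<1\}$ whenever
$\uq<q<1$. This fails, for instance, if $\nu$ is the image of $x^{-2}\dd x$ on
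$(0,\frac12)$ under $x\mapsto(1-x,x^2,0,\ldots)$, for which $\uq=\frac12$.
\end{remark}

We need two moment bounds. The first is the only step that uses the
construction~\ref{F1}.

\begin{lemma}\label{lem:moment}
Let $q>\uq$ and $\gamma\in(1,2]$ satisfy $1+\gamma(q-1)>\uq$. Then
$\EE[(\sum_iZ_i^q(t))^\gamma]\le e^{t\Lambda}$ for all $t\ge0$, where
\[
  \Lambda:=\frac12\sigma^2(\gamma q)^2+c\gamma q
  +\int_\MP\Bigl(\Bigl(\sum_ip_i^q\Bigr)^{\gamma}-1+\gamma q(1-p_1)\Bigr)
  \nu(\dd\bp)<\infty .
\]
\end{lemma}

\begin{proof}
For $x\in[0,1]$ and $y\ge0$ we have $(x+y)^\gamma\le x^\gamma+2y+y^\gamma$, as
one sees by differentiating in~$y$. Also
$(\sum_{i\ge2}p_i\,p_i^{q-1})^\gamma\le\sum_{i\ge2}p_i^{1+\gamma(q-1)}$ by
Jensen's inequality, since $\sum_ip_i\le1$. Thus
\[
  \Lambda\le\kappa(\gamma q)
  +\int_\MP\sum_{i\ge2}\bigl(2p_i^q+p_i^{1+\gamma(q-1)}\bigr)\nu(\dd\bp)<\infty .
\]
Passing from~$\nu$ to~$\nu^{(b)}$ leaves $p_1$ unchanged and can only
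decrease~$\Lambda$. By monotone convergence, we may therefore assume
$\lambda<\infty$. In that case $\Lambda=A+B$, with
\[
  A:=\psi(\gamma q)-\lambda,\qquad
  B:=\int_{\MP\setminus\MP_1}\Bigl(\sum_ip_i^q\Bigr)^\gamma\nu(\dd\bp).
\]

Let $S_n(t)$ be the part of $\sum_iZ_i^q(t)$ due to the first~$n$ generations,
and let $u_n(t):=\EE[S_n(t)^\gamma]$, so that $u_0=0$. If the initial particle
dies at time $s\le t$ with partition~$\bp$, then
$S_{n+1}(t)=e^{q\eta(s)}\sum_ip_i^qS_n^{[i]}(t-s)$, where the $S_n^{[i]}$ are
independent copies of~$S_n$. If it is alive at time~$t$, then
$S_{n+1}(t)=e^{q\eta(t)}$. Minkowski's inequality, applied to the sum over~$i$,
gives
\[
  u_{n+1}(t)\le e^{At}+B\int_0^te^{As}\,u_n(t-s)\,\dd s .
\]
The function $t\mapsto e^{(A+B)t}$ satisfies this relation with equality. Hence
$u_n(t)\le e^{t\Lambda}$ by induction, and we let $n\to\infty$.
\end{proof}

The second is a form of the von Bahr--Esseen inequality, with its usual proof
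by symmetrization.

\begin{lemma}\label{lem:vbe}
Let $\gamma\in(1,2]$, let $Y_1,Y_2,\ldots$ be i.i.d.\ complex random variables
with mean~$1$, and let $w_1,w_2,\ldots$ be complex numbers with
$\sum_i|w_i|<\infty$. Then
\[
  \EE\Bigl[\Bigl|\sum_iw_i(Y_i-1)\Bigr|^\gamma\Bigr]
  \le2^\gamma\,\EE[|Y_1|^\gamma]\sum_i|w_i|^\gamma .
\]
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to treat finite sums. Take an independent copy
$(Y_i')$ of $(Y_i)$ and independent fair signs~$\xi_i$, and put
$X_i:=w_i(Y_i-Y_i')$. Jensen's inequality and the symmetry of the~$X_i$ bound
the left-hand side by
\[
  \EE\Bigl[\Bigl|\sum_i\xi_iX_i\Bigr|^\gamma\Bigr]
  \le\EE\Bigl[\Bigl(\sum_i|X_i|^2\Bigr)^{\gamma/2}\Bigr]
  \le\sum_i\EE[|X_i|^\gamma].
\]
Here the first step is Jensen's inequality for the average over the signs, and
the second uses $\gamma/2\le1$. Finally,
$\|X_i\|_\gamma\le2|w_i|\,\|Y_1\|_\gamma$.
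\end{proof}

\begin{proof}[Proof of the convergence in Theorem~\ref{thm:main}(i)]
Fix $q\in(\uq,\oq)$. By~\eqref{eq:mono}, if $\gamma\in(1,2]$ is close to~$1$,
then $\kappa(\gamma q)<\gamma\kappa(q)$ and $1+\gamma(q-1)>\uq$. By continuity,
there are $\delta,\eps>0$ such that the disc $D:=\{|z-q|\le2\eps\}$ lies in~$H$
and
\[
  \kappa(\gamma\re z)-\gamma\re\kappa(z)\le-\gamma\delta,\qquad
  1+\gamma(\re z-1)>\uq,\qquad z\in D .
\]
Below, $C$ denotes finite constants that depend neither on~$n$ nor on $z\in D$.
Since $|x^z|\le x^{q-2\eps}+x^{q+2\eps}$ for $x>0$, Lemma~\ref{lem:moment}
gives $\|M(1;z)\|_\gamma\le C$.

By~\eqref{eq:branch}, $M(n+1;z)-M(n;z)=\sum_iw_i(M^{[i]}(1;z)-1)$, with
$w_i:=e^{-n\kappa(z)}Z_i^z(n)$. We apply Lemma~\ref{lem:vbe} given~$\FF_n$, and
then~\ref{F2}:
\[
  \|M(n+1;z)-M(n;z)\|_\gamma^\gamma
  \le C\,\EE\Bigl[\sum_i|w_i|^\gamma\Bigr]
  =Ce^{n(\kappa(\gamma\re z)-\gamma\re\kappa(z))}\le Ce^{-\gamma\delta n}.
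\]
Summing the norms of these increments and using Doob's $\mathrm L^\gamma$
inequality, we find that
\[
  R_n(z):=\sup_{t\ge n}|M(t;z)-M(n;z)|
  \quad\text{satisfies}\quad\|R_n(z)\|_\gamma\le Ce^{-\delta n}.
\]
Cauchy's formula, applied to $M(t;\cdot)-M(n;\cdot)$ for each $t\ge n$, gives
\[
  \Delta_n:=\sup_{t\ge n}\ \sup_{|z-q|\le\eps}|M(t;z)-M(n;z)|
  \le\frac1{2\pi\eps}\int_{\partial D}R_n(z)\,|\dd z| .
\]
Hence $\|\Delta_n\|_\gamma\le Ce^{-\delta n}$, and $\Delta_n\to0$ almost surely
and in mean. So $M(t;\cdot)$ converges uniformly on $\{|z-q|\le\eps\}$ to a
continuous limit, from which it differs by at most
$2\Delta_{\lfloor t\rfloor}$. Countably many of the intervals $(q-\eps,q+\eps)$
cover $(\uq,\oq)$, and finitely many cover any compact subset.
\end{proof}

\begin{remark}
The proof also shows that $M(\infty;\cdot)$ is analytic, and that on each
compact set the uniform distance to the limit decays exponentially in
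$\mathrm L^\gamma(\PP)$ for some $\gamma>1$.
\end{remark}

\subsection{On the zeros of the limit}\label{sec:pos}

\begin{proof}[Proof of the positivity in Theorem~\ref{thm:main}(i)]
Fix $q\in(\uq,\oq)$. Convergence in mean gives $\EE[M(\infty;q)]=1$. By
continuity, $q$ then has a compact neighborhood $K\subset(\uq,\oq)$ for which
the event
\[
  N:=\{M(\infty;\cdot)\text{ has a zero in }K\}
\]
has probability less than~$1$. Keeping only the first term
of~\eqref{eq:branch} and letting $t\to\infty$, we get
\[
  M(\infty;r)\ge e^{-n\kappa(r)}Z_1^r(n)\,M^{[1]}(\infty;r),\qquad r\in K .
\]
Thus, on $\{Z_1(n)>0\}$, every zero of $M(\infty;\cdot)$ in~$K$ is a zero of
the independent copy $M^{[1]}(\infty;\cdot)$, and so
$\PP(N\mid\FF_n)\le\PP(N)$. By L\'evy's zero--one law,
$\PP(N\mid\FF_n)\to\mathbf 1_N$ almost surely. Therefore
$\mathbf 1_N\le\PP(N)<1$ almost surely on non-extinction. Countably many such
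sets~$K$ cover $(\uq,\oq)$.
\end{proof}

\subsection{On critical and larger exponents}\label{sec:deg}

It remains to prove~(ii). We write $x\wedge y:=\min(x,y)$.

\begin{lemma}\label{lem:min}
Let $w_1,w_2,\ldots$ be nonnegative random variables with $\EE[\sum_iw_i]=1$
and $\EE[\sum_iw_i|\log w_i|]<\infty$. Let $W_1,W_2,\ldots$ be i.i.d.,
nonnegative, integrable and independent of~$(w_i)$. If $W:=\sum_iw_iW_i$ has
the same law as~$W_1$, then
\[
  \EE[w_1W_1\wedge w_2W_2]\le-\EE[W]\,\EE\Bigl[\sum_iw_i\log w_i\Bigr].
\]
\end{lemma}

\begin{proof}
For $y\in\RR$, consider
\[
  G(y):=\sum_i(w_iW_i\wedge e^y)-W\wedge e^y .
\]
This is nonnegative by subadditivity, and it is at least $e^y$ when
$e^y\le w_1W_1\wedge w_2W_2$. Hence
$\int_\RR G(y)\,\dd y\ge w_1W_1\wedge w_2W_2$.

Next let $h(y):=\EE[W\wedge e^y]$. Conditioning on $(w_i)$ and using
$\EE[\sum_iw_i]=1$, we get
\[
  \EE[G(y)]=\EE\Bigl[\sum_iw_i\bigl(h(y-\log w_i)-h(y)\bigr)\Bigr].
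\]
Since $h$ increases from~$0$ to $\EE[W]$, the function $h(\cdot-x)-h$ has
constant sign and integral $-x\,\EE[W]$, for every $x\in\RR$. Fubini's theorem
therefore applies and gives
$\int_\RR\EE[G(y)]\,\dd y=-\EE[W]\,\EE[\sum_iw_i\log w_i]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $\oq<r<q$ we have $\kappa(r)\le r\kappa(q)/q$ by~\eqref{eq:mono}. Letting
$r\downarrow\oq$ and using Fatou's lemma in~\ref{F2}, we obtain
\begin{equation}\label{eq:crit}
  \kappa(\oq)\le\oq\,\kappa(q)/q<\infty,\qquad q>\oq .
\end{equation}
In particular $\oq>0$, because $\kappa(0)>0$. It also follows that
$M(t;q)\le M(t;\oq)^{q/\oq}$ for all $t\ge0$ and $q\ge\oq$. So
by~\eqref{eq:rational}, it is enough to show that the almost sure limit~$W$ of
the nonnegative martingale $M(t;\oq)$ along rational times is zero.

Put $w_i:=e^{-\kappa(\oq)}Z_i^{\oq}(1)$. Then $\EE[\sum_iw_i]=1$, and
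\ref{F2} and~\eqref{eq:crit} give $1\le\EE[\sum_iw_i^{1+\theta}]<\infty$ for
all $\theta>0$. As $\theta\downarrow0$, the quotient
$(w^{1+\theta}-w)/\theta$ decreases to $w\log w$. By monotone convergence,
\[
  \EE\Bigl[\sum_iw_i|\log w_i|\Bigr]<\infty
  \qquad\text{and}\qquad
  \EE\Bigl[\sum_iw_i\log w_i\Bigr]\ge0 .
\]
Fatou's lemma in~\eqref{eq:branch} gives $W\ge\sum_iw_iW_i$, where the~$W_i$
are independent copies of~$W$, independent of~$(w_i)$. Both sides have the same
mean $\EE[W]\le1$, so they are almost surely equal. Lemma~\ref{lem:min} now
yields $w_1W_1\wedge w_2W_2=0$ almost surely. Since $w_1\ge w_2$, this means
that
\[
  \PP(Z_2(1)>0)\,\PP(W>0)^2=0 .
\]
The first factor is positive, because the mean number of fragments at time~$1$
is $e^{\kappa(0)}>1$. Hence $W=0$ almost surely.
\end{proof}

\end{document}
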